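# A direct proof that stable Robin solutions in convex planar domains have a unique critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Regibus and Grossi proved that a positive stable solution of $-\Delta u=f(u)\ge0$ with a Robin boundary condition in a planar domain has a unique critical point, which is a nondegenerate maximum. They assume that the boundary has positive curvature and that the solution lies on a continuous branch of stable solutions tending to a Dirichlet solution. We give a short proof that works with a single solution. It consists of one boundary computation and two elementary winding arguments. It needs no branch and applies to every smooth bounded convex domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with outer unit normal $\nu$. Let $\beta>0$, and let $f$ be smooth with $f\ge0$ on $[0,\infty)$. We consider classical solutions of

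$$
-\Delta u=f(u),\quad u>0\quad\text{in }\Omega,\qquad \partial_\nu u+\beta u=0\quad\text{on }\partial\Omega. \tag{1}
$$

By elliptic regularity they are smooth on $\overline\Omega$. A solution is *stable* if

$$
Q(\varphi):=\int_\Omega\big(|\nabla\varphi|^2-f'(u)\varphi^2\big)+\beta\int_{\partial\Omega}\varphi^2\,d\sigma\ \ge\ 0\qquad\text{for all }\varphi\in H^1(\Omega).
$$

### Known results

For the Dirichlet problem, Cabré and Chanillo [3] proved that a stable solution has a unique critical point, which is nondegenerate, when $\partial\Omega$ has positive curvature. De Regibus, Grossi and Mukherjee [7] shortened the proof by computing the degree of an auxiliary vector field. They also allowed the curvature to vanish at isolated points or on segments.

For the Robin problem in convex planar domains, Sakaguchi [11] proved uniqueness of the critical point when $f'\le0$ and $f(0)>0$. For large $\beta$ and uniformly convex domains, Crasta and Fragalà [5] proved that the first eigenfunction is strictly log-concave and the torsion function is strictly $1/2$-concave. Ye and Zhang [13] extended this to $C^{3,1}$ boundaries. Log-concavity can fail in convex domains for small $\beta$ [1].

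For general $f$, the best result we know of is the following.

> **Theorem A** (De Regibus and Grossi [6, Theorem 1.1]). Let $\partial\Omega$ have strictly positive curvature and let $f\ge0$. Suppose that, for some $\beta_0>0$, problem (1) has a branch of stable solutions $(u_\beta)_{\beta>\beta_0}$ that is continuous in $L^\infty(\Omega)$ and converges in $L^\infty(\Omega)$, as $\beta\to\infty$, to a positive solution of the Dirichlet problem. Then each $u_\beta$ has a unique critical point, which is a nondegenerate maximum.

The only proof of Theorem A that we know of is the one in [6], which proceeds by continuation from $\beta=\infty$. It uses the Cabré–Chanillo theorem, $C^{2,\alpha}$ estimates uniform in $\beta$ from [5], and the Poincaré–Hopf theorem. It also requires a case analysis, involving third derivatives of $u$, of how nodal lines of directional derivatives can degenerate at the boundary as $\beta$ varies.

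### What is new

We use none of these ingredients, and we prove a stronger statement.

> **Theorem B.** Let $\Omega\subset\mathbb R^2$ be smooth, bounded and convex, and let $\beta>0$. Every stable solution of (1) has exactly one critical point in $\overline\Omega$. It is an interior maximum with negative definite Hessian.

A smooth bounded domain with positive boundary curvature is convex, so Theorem A follows by applying Theorem B to each $u_\beta$. Theorem B removes the branch hypothesis. It also allows the curvature to vanish, which is posed as an open problem in [6, Remark 1.7(i)].

The main new step is Lemma 1: every component of $\{e\cdot\nabla u>0\}$ reaches the boundary arc $\{e\cdot\nu<0\}$. This makes it unnecessary to count or describe the zeros of $e\cdot\nabla u$ on the boundary. Lemma 2 deduces nondegeneracy. Lemma 3 deduces uniqueness by showing that two critical points would produce a continuous branch of the argument on a circle.

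### Tools and credit

Besides elliptic regularity, the strong maximum principle, Hopf's lemma and basic properties of winding numbers, we use one classical local fact. It is also used, in the form of the local structure of nodal sets, in [3, 6, 7].

> **Hartman–Wintner theorem** [8]. Let $w\not\equiv0$ solve $\Delta w+Vw=0$, with $V$ smooth, in a connected open subset of $\mathbb R^2=\mathbb C$. If $w(p)=0$, then $w(p+z)=\operatorname{Re}(cz^k)+o(|z|^k)$ as $z\to0$, for some integer $k\ge1$ and some $c\in\mathbb C\setminus\{0\}$.

Studying the nodal domains of all directional derivatives, and excluding a degenerate critical point by means of the sectors that meet there, are ideas from the Dirichlet theory [10, 12, 3]. Testing stability with derivatives of $u$, with convexity giving a sign to the boundary term, goes back to [4, 9] for the Neumann problem; see [2] for the Robin problem. The Robin condition is differentiated along a boundary graph in [6, Lemma 2.6], where the result is used at a single point. Here we integrate it along an arc.

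## 2. Nodal domains reach a prescribed arc

From now on, $\Omega$ and $u$ are as in Theorem B. If $u$ vanished at a boundary point, Hopf's lemma would give $\partial_\nu u<0$ there, contradicting the Robin condition. Hence

$$
u>0\quad\text{and}\quad\partial_\nu u=-\beta u<0\qquad\text{on }\partial\Omega. \tag{2}
$$

In particular, all critical points are interior. For a unit vector $e$, put

$$
u_e=e\cdot\nabla u,\qquad U_e=\{z\in\overline\Omega:\ u_e(z)>0\},\qquad \Gamma_e=\{z\in\partial\Omega:\ e\cdot\nu(z)<0\}.
$$

By convexity, $\Gamma_e$ and $\Gamma_{-e}$ are disjoint open arcs. The sets $U_e$ and $U_{-e}$ are disjoint and contain no critical point. Differentiating the equation gives

$$
\Delta u_e+f'(u)u_e=0. \tag{3}
$$

There is a boundary point at which $\nu=e$, and $u_e<0$ at every such point by (2). In particular, $u_e\not\equiv0$.

**Lemma 1.** *Every point of $U_e$ can be joined to a point of $\Gamma_e$ by a path in $U_e$.*

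*Proof.* Choose coordinates $(x,y)$ with $e=(1,0)$, and write $w=u_x$ and $v=u_y$. Suppose that some path component $D$ of $U_e$ does not meet $\Gamma_e$.

The set $D$ is relatively open in $\overline\Omega$, and any segment from $D$ to $\overline\Omega\setminus D$ contains a zero of $w$. Hence $\varphi=w\mathbf 1_D$ is Lipschitz, with $\nabla\varphi=\mathbf 1_D\nabla w$ almost everywhere. Multiplying (3) by $\varphi$ and integrating by parts gives

$$
Q(\varphi)=\int_{D\cap\partial\Omega}w\,(\partial_\nu w+\beta w)\,d\sigma. \tag{4}
$$

The set $D\cap\partial\Omega$ is a proper open subset of $\partial\Omega$, possibly empty. It is therefore a union of at most countably many disjoint open arcs, and $w=0$ at their endpoints. We claim that each such arc $I$ contributes a nonpositive amount to (4).

On $\overline I$ we have $\nu_1\ge0$, because $D$ misses $\Gamma_e$. We also have $\nu\ne e$, because $w\ge0$. Thus $\nu_2\neq0$ on $\overline I$, and after reflecting in the $x$-axis if necessary we may assume $\nu_2<0$. Then $\overline I$ is a smooth graph $y=h(x)$, $a\le x\le b$, with

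$$
\nu=\frac{(h',-1)}{A},\qquad A=\sqrt{1+h'^2},\qquad d\sigma=A\,dx.
$$

Here $h'\ge0$ since $\nu_1\ge0$, and $h''\ge0$ by convexity. Hence $A'\ge0$.

Restrict $u,v,w$ to the graph, and let primes denote their derivatives in $x$ along it. Then $u'=w+h'v$ and $v'=u_{xy}+h'u_{yy}$. The Robin condition reads

$$
v=h'w+\beta Au. \tag{5}
$$

In particular, $v\ge0$. The equation $u_{xx}=-f(u)-u_{yy}$ gives

$$
A\,\partial_\nu w=h'u_{xx}-u_{xy}=-h'f(u)-v'.
$$

Differentiating (5) gives $v'=(h'w)'+\beta A'u+\beta A(w+h'v)$. Therefore

$$
A(\partial_\nu w+\beta w)=-(h'w)'-\big[\,h'f(u)+\beta A'u+\beta Ah'v\,\big]\ \le\ -(h'w)', \tag{6}
$$

since each term in the bracket is nonnegative. Multiply by $w\ge0$ and integrate by parts twice, using $w(a)=w(b)=0$:

$$
\int_I w\,(\partial_\nu w+\beta w)\,d\sigma\ \le\ -\int_a^b w\,(h'w)'\,dx=\int_a^b h'ww'\,dx=-\frac12\int_a^b h''w^2\,dx\ \le\ 0.
$$

This proves the claim, so $Q(\varphi)\le0$.

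By stability, $\varphi$ minimizes $Q$. It is therefore a weak, hence smooth, solution of $\Delta\varphi+f'(u)\varphi=0$ in $\Omega$. Since $\varphi\ge0$ and $\varphi\not\equiv0$, the strong maximum principle gives $\varphi>0$ in $\Omega$. Thus $w>0$ in $\Omega$. This is impossible, because $w<0$ at a boundary point where $\nu=e$. ∎

Stability is not used again.

## 3. Nondegeneracy

**Lemma 2.** *The Hessian $D^2u(p)$ is invertible at every critical point $p$.*

*Proof.* Suppose that $D^2u(p)e=0$ for a unit vector $e$. Then $u_e$ and $\nabla u_e$ vanish at $p$, so the Hartman–Wintner expansion of $u_e$ has degree $k\ge2$. Hence there are four short segments $S_j=(p,z_j]$, $j=1,\dots,4$, in this cyclic order around $p$, with

$$
S_1,S_3\subset U_e,\qquad S_2,S_4\subset U_{-e}.
$$

Enlarge $U_e$ by the exterior normal rays from $\Gamma_e$:

$$
W_e=U_e\cup\{z+t\nu(z):\ z\in\Gamma_e,\ t>0\}.
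$$

Since $\Gamma_e$ is an arc, Lemma 1 shows that $W_e$ is path connected. The same holds for $W_{-e}$. By convexity, the open exterior normal rays are pairwise disjoint and lie outside $\overline\Omega$. So $W_e$ and $W_{-e}$ are disjoint, and neither contains $p$.

Form a closed curve $C$ by going from $p$ to $z_1$ along $S_1$, then to $z_3$ by a path in $W_e$, and back to $p$ along $S_3$. In a small disc about $p$, this curve consists of two radii, each traversed once, and $S_2$ and $S_4$ lie on opposite sides of it. The winding numbers of $C$ about points of $S_2$ and points of $S_4$ therefore differ by one. But $S_2$ and $S_4$ lie in the connected set $W_{-e}$, which misses $C$, so these winding numbers are equal. This is a contradiction. ∎

## 4. Uniqueness

**Lemma 3.** *The function $u$ has at most one critical point.*

*Proof.* Call a path $\alpha:[0,1]\to\overline\Omega$ an *$e$-path* if $\alpha(1)\in\Gamma_e$ and, for some $\delta>0$,

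$$
u_e>\delta|\nabla u|\qquad\text{on }\alpha\big((0,1]\big).
$$

An $e$-path is also an $\tilde e$-path for all unit vectors $\tilde e$ near $e$. This is because $|u_{\tilde e}-u_e|\le|\tilde e-e|\,|\nabla u|$ and the inequality defining $\Gamma_e$ is strict.

For every $e$, there is an $e$-path starting at any given critical point $p$. Indeed, $H=D^2u(p)$ is invertible by Lemma 2, and

$$
\nabla u(p+tH^{-1}e)=te+O(t^2).
$$

So $u_e>\frac12|\nabla u|$ on a short segment $(p,\,p+\varepsilon H^{-1}e]$. By Lemma 1 we can continue from the end of this segment to $\Gamma_e$ within $U_e$. On the continuation, $u_e/|\nabla u|$ has a positive minimum by compactness.

Now suppose that $p\ne q$ are critical points, and identify $\mathbb R^2$ with $\mathbb C$. We will construct an argument $\theta(e)\in\mathbb R$ of the complex number $(q-p)/e$ that depends continuously on $e$ in the unit circle. This is impossible, since $(q-p)/e$ winds once clockwise around $0$ as $e$ goes around the circle.

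*Construction.* Take an $e$-path $\alpha$ from $p$ and a $(-e)$-path $\gamma$ from $q$. They lie in the disjoint sets $\{p\}\cup U_e$ and $\{q\}\cup U_{-e}$. Hence

$$
F(s,t)=\frac{\gamma(t)-\alpha(s)}{e}
$$

does not vanish on the square $[0,1]^2$.

Let $L$ be the union of the two sides $\{s=1\}$ and $\{t=1\}$. On $L$, the function $F$ takes no negative real value. Indeed, suppose that $\alpha(s)=\gamma(t)+re$ with $r>0$.

- If $t=1$, then $\big(\alpha(s)-\gamma(1)\big)\cdot\nu(\gamma(1))>0$, because $\gamma(1)\in\Gamma_{-e}$.
- If $s=1$, then $\big(\gamma(t)-\alpha(1)\big)\cdot\nu(\alpha(1))>0$, because $\alpha(1)\in\Gamma_{e}$.

Both inequalities contradict the convexity of $\Omega$.

The square is simply connected and $L$ is connected. Therefore $F$ has a unique continuous argument $\Theta:[0,1]^2\to\mathbb R$ with $|\Theta|<\pi$ on $L$. Put $\theta(e)=\Theta(0,0)$. This is an argument of $F(0,0)=(q-p)/e$.

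*Independence of the paths.* We can compute $\Theta(0,0)$ along the side $t=0$, by continuing the argument of $(q-\alpha(s))/e$ from its principal value at $s=1$ back to $s=0$. So it does not depend on $\gamma$. We can also compute it along the side $s=0$, by continuing the argument of $(\gamma(t)-p)/e$ from its principal value at $t=1$. So it does not depend on $\alpha$. Thus $\theta(e)$ depends only on $e$.

*Continuity.* For small real $\tau$, the same paths serve for $\tilde e=e\exp(i\tau)$. The function $F$ is then replaced by $\exp(-i\tau)F$. Its argument $\Theta-\tau$ still has absolute value less than $\pi$ on the compact set $L$. Hence $\theta(\tilde e)=\theta(e)-\tau$, so $\theta$ is continuous. This is the required contradiction. ∎

**Proof of Theorem B.** By (2), $u$ attains its maximum at an interior point. By Lemma 3 this is the only critical point. The Hessian there is negative semidefinite, and it is invertible by Lemma 2, so it is negative definite. ∎

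## 5. Remarks

**Examples.** Theorem B applies directly, for every $\beta>0$ and every smooth bounded convex planar domain, to the three cases of [6, Corollary 1.3].

- For the first Robin eigenfunction, $Q\ge0$ is the variational characterization of the first eigenvalue.
- For the torsion function, $Q\ge0$ because $f'=0$.
- For $f=\lambda g$ with $g(0)>0$ and $g'>0$, the minimal solution is known to be stable for every positive $\lambda$ below the Robin extremal parameter $\lambda_\beta^*$ (see [6, §3.3]). Theorem B covers this whole range. The result in [6] requires $\lambda$ to be below the Dirichlet extremal parameter $\lambda_D^*\le\lambda_\beta^*$.

**The Dirichlet problem.** The same proof applies to a positive Dirichlet solution that is stable with respect to $H_0^1(\Omega)$, assuming only $f(0)\ge0$. Hopf's lemma gives $\partial_\nu u<0$. On the boundary $u_e=(e\cdot\nu)\,\partial_\nu u$, so $U_e\cap\partial\Omega=\Gamma_e$. In Lemma 1, a component $D$ that misses $\Gamma_e$ therefore misses $\partial\Omega$. Then $\varphi\in H^1_0(\Omega)$ and $Q(\varphi)=0$, with no boundary computation. The rest is unchanged. This reproves the uniqueness and nondegeneracy theorems of [3, 7] in every smooth bounded convex planar domain.
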